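\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\1}{\mathbf{1}}

\title{Obliquely Reflected Backward Stochastic Differential Equations\\ in General Domains}
\author{Claude}
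\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask whether the Lions--Sznitman theorem on reflected diffusions has a counterpart for backward equations in non-convex domains. We show that its existence part holds in the plane and in no higher dimension. In the plane, a solution exists in every bounded $C^2$ domain, of any topology, for every continuous oblique direction of reflection, every terminal condition and every continuous driver of linear growth. No Markovian structure or smallness is needed. In each dimension $d\ge3$, we construct a smooth domain, diffeomorphic to a ball, in which the normally reflected equation has no solution, not even a weak one. The driver is smooth and arbitrarily small, and the terminal condition takes five values. In $C^{1,1}$ domains, existence can also fail with a zero driver, or with Markovian data. Finally, every smooth bounded non-convex domain carries a smooth direction of reflection for which uniqueness fails.
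\end{abstract}

\noindent{\bf MSC Classification (2020):} 60H10, 60G48, 58J65.

\section{Introduction}

This paper deals with BSDEs whose solution is kept in the closure of a bounded domain $\cD\subset\R^d$ by a possibly oblique reflection. The domain need not be convex. Fix $T>0$, and let $W$ be a $k$-dimensional Brownian motion with augmented natural filtration $(\cF_t)_{t\le T}$. Let $\nn$ be the unit outward normal of $\cD$, and let $\nu$ be a vector field on the boundary with $\nu\cdot\nn>0$. Given a driver $f$ and a $\bar\cD$-valued terminal condition $\xi$, we look for adapted processes $(Y,Z,K)$ such that
\begin{equation}\label{eq:main}
\left\{\begin{aligned}
&(i)\ \ Y_t=\xi+\int_t^Tf(s,Y_s,Z_s)\,\ud s-\int_t^T\nu(s,Y_s)\,\ud K_s-\int_t^TZ_s\,\ud W_s,\quad 0\le t\le T,\\
&(ii)\ \ Y\in\bar\cD,\quad K\text{ is continuous and non-decreasing},\quad\int_0^T\1_{\{Y_s\notin\partial\cD\}}\,\ud K_s=0.
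\end{aligned}\right.
\end{equation}
The reflection is \emph{normal} when $\nu=\nn$. In the notation of Chassagneux and Richou \cite{CR}, $\nu=H\nn$ and $\Phi_t\,\ud t=\nn(Y_t)\,\ud K_t$.

We first review what is known. The scalar equation goes back to \cite{EKPPQ,CK}, and normal reflection in a convex domain to \cite{GP}. Oblique reflection in convex domains was studied for special geometries in \cite{Ram,HT,HZ}, and more generally in \cite{GRR,CR}. The paper \cite{CR} proves existence for Markovian data. It also proves well-posedness for smooth coefficients under an exponential moment condition on $\xi$. For non-convex domains, the available results concern normal reflection. Chassagneux, Nadtochiy and Richou \cite{CNR} treat weakly star-shaped domains, with small or Markovian data, and observe that uniqueness can fail when $d\ge3$. Arnaudon, Chassagneux, Nadtochiy and Richou \cite{ACNR} prove well-posedness in simply connected planar domains, where convex corners are allowed. Both works relate \eqref{eq:main} to manifold-valued martingales with a prescribed terminal value, for which we refer to \cite{Ken90,Pic,Dar95}.

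For forward equations, Lions and Sznitman \cite{LS} obtain existence and uniqueness in every smooth bounded domain and for every smooth direction $\nu$. This is the benchmark against which \cite{CR} measures the backward theory. As far as we know, no reflected BSDE with Lipschitz data in a smooth bounded domain was known to be unsolvable. Nor was there any general existence result for oblique reflection without convexity. The unsolvable quadratic system of Frei and dos Reis \cite{FdR} does not settle the matter: it rests on an explosion of $Y$, whereas here $Y$ is bounded by construction.

Our aim is to decide whether the benchmark can be met. The answer has three parts.
\begin{itemize}
\item For $d=2$, existence holds in every bounded $C^2$ domain, for every continuous $\nu$ and every $\xi$ (Theorem \ref{th:exist}). The same proof covers normal reflection in any dimension, provided the boundary is nowhere concave in two directions at once.
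\item For $d\ge3$, existence fails, already for normal reflection in a smooth domain diffeomorphic to a ball (Theorem \ref{th:non}). In $C^{1,1}$ domains it can fail with $f=0$, and also in the Markovian framework of \cite{CR} (Theorem \ref{th:non2}).
\item In \emph{every} smooth non-convex domain, uniqueness fails for some smooth $\nu$ (Theorem \ref{th:nonuniq}). In particular, the uniqueness theorem of \cite{ACNR} does not extend to oblique reflection.
\end{itemize}

Because of the third point, existence cannot come from a stability estimate, as it does in \cite{GP,ACNR}. We work on the universal cover of $\bar\cD$, where we construct a rich family of functions that are convex for the oblique geometry. These functions control a backward scheme that alternates barycentres and drift steps. Barycentre schemes are due to Kendall \cite{Ken90} and Picard \cite{Pic}, and drift steps were added in \cite{ACNR}. A selection argument then gives a strongly convergent sequence of schemes. Its limit is identified through submartingale inequalities, in the manner of Darling \cite{Dar82} and \cite{ACNR}.

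Non-existence is derived from a uniqueness result. We build a domain that contains a closed geodesic at height zero, such that solutions are unique as long as their height is positive. We then exhibit a solution on $(0,T]$ that approaches this geodesic as $t\downarrow0$ while making infinitely many steps along it. A solution on $[0,T]$ would have to agree with this process, which has no limit at time $0$.

Section \ref{se:setting} contains the assumptions and the tools for existence, which is proved in Section \ref{se:exist}. Section \ref{se:non} is devoted to non-existence and Section \ref{se:nonuniq} to non-uniqueness. These last two sections use only Section \ref{subse:frame}.

\paragraph{Notations}
A domain is a non-empty connected open set. We write $\E_t$ for the conditional expectation given $\cF_t$, and $v^\dagger$ for the transpose of $v$. We set $\T_m=\{iT2^{-m}:0\le i\le2^m\}$ and $\T=\bigcup_m\T_m$. A \emph{dyadic interval} is an interval $I=[a,b)$ whose ends are consecutive points of some $\T_m$; its length is $|I|$. Principal curvatures are signed so as to be non-negative for convex domains. The constant $C$ may change from line to line.

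\section{Setting and preliminary results}\label{se:setting}

\subsection{Framework}\label{subse:frame}

\begin{Definition}
A \emph{solution} is a triple $(Y,Z,K)$ satisfying \eqref{eq:main}, where $Y$ and $K$ are continuous and adapted, and $Z$ is progressively measurable with $\int_0^T|Z_s|^2\ud s<\infty$ a.s.

A \emph{weak solution} is defined in the same way on any filtered extension of the probability space in which $W$ remains a Brownian motion. There, $\int Z\,\ud W$ may be replaced by $\int Z\,\ud W+N$, where $N$ is a continuous local martingale orthogonal to $W$.
\end{Definition}

No moment condition is imposed, so our negative results do not depend on a choice of solution space. Solutions on a subinterval are defined in the obvious way. Existence will be proved under the next two assumptions.

\paragraph{Assumption (A)}
\begin{enumerate}[i)]
\item $\cD$ is a bounded domain with $C^2$ boundary.
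\item $\nu:[0,T]\times\partial\cD\to\R^d$ is continuous and $\nu\cdot\nn>0$.
\item $\xi$ is $\cF_T$-measurable and $\bar\cD$-valued.
\item $f:\Omega\times[0,T]\times\bar\cD\times\R^{d\times k}\to\R^d$ is progressively measurable, continuous in $(y,z)$, and $|f(t,y,z)|\le L(1+|z|)$.
\end{enumerate}

\paragraph{Assumption (G)} One of the following holds.
\begin{enumerate}[i)]
\item $d=2$.
\item $\nu=\nn$, the boundary is $C^\infty$, and at each of its points at most one principal curvature, counted with multiplicity, is negative.
\end{enumerate}

Our examples are assembled from the following elementary solutions.

\begin{Remark}\label{re:geo}
Suppose that $\nu$ does not depend on time. Call $\gamma:[-1,1]\to\bar\cD$ a \emph{$\nu$-geodesic} if it is $C^1$, piecewise $C^2$, and $\gamma''=\alpha\,\nu(\gamma)$, where $\alpha\ge0$ vanishes when $\gamma\notin\partial\cD$. Let $N$ be a martingale with values in $[-1,1]$. By the It\^o--Tanaka formula, $Y=\gamma(N)$ is a solution with $f=0$ and $\ud K=\frac12\alpha(N)\,\ud\langle N\rangle$.
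\end{Remark}

\subsection{Convex functions on the universal cover}\label{subse:convex}

Here and in Section \ref{se:exist}, \textbf{(A)} and \textbf{(G)} are in force. Rescaling $\ud K$, we may assume that $\nu\cdot\nn=1$.

Let $\sd$ be the signed distance to $\partial\cD$, negative in $\cD$. Fix $\epsilon_0,\kappa>0$ such that $\sd$ is $C^2$ on $\{|\sd|\le2\epsilon_0\}$, with $|\nabla^2\sd|\le\kappa$, and set $\nn=\nabla\sd$ there. Let $\pi:\tilde\Sigma\to\{\sd<\epsilon_0\}$ be the universal covering. It provides local Euclidean coordinates, so derivatives, small translations and mollification make sense on $\tilde\Sigma$. We lift $\sd,\nn,\nu,f$ without changing notation.

For $0\le\epsilon<\epsilon_0$, the set $\Sigma_\epsilon=\pi^{-1}\{\sd\le\epsilon\}$ is the universal cover of $\{\sd\le\epsilon\}$. Let $\delta_\epsilon$ be its length metric, and write $\Sigma=\Sigma_0$, $\delta=\delta_0$. Closed balls for these metrics are compact. The projection $\mathfrak P(y)=y-\sd(y)^+\nn(y)$ stretches lengths at $y$ by at most $1+\kappa\sd(y)^+$. Hence
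\begin{equation}\label{eq:metrics}
\delta_\epsilon\le\delta\le(1+\kappa\epsilon)\delta_\epsilon\quad\text{on }\Sigma\times\Sigma.
\end{equation}
We use two classical facts. Shortest paths are parametrised by arc length.
\begin{enumerate}[(a)]
\item \emph{$(\Sigma_\epsilon,\delta_\epsilon)$ is a CAT(0) space.} In particular, balls are geodesically convex, and $s\mapsto\delta_\epsilon(p,\gamma(s))^2-s^2$ is convex along any shortest path $\gamma$.

By the Cartan--Hadamard theorem \cite[Theorem II.4.1]{BH}, it is enough to know that $\{\sd\le\epsilon\}$ is locally CAT(0). For $d=2$, this holds because Jordan domains are CAT(0) in their length metric \cite{Bis}. Under \textbf{(G)}(ii), it follows from \cite{ABB}: a Riemannian manifold with boundary has curvature at most $0$ if this holds for the interior sections and for the boundary sections that bend away from the interior. Note that the principal curvatures of $\{\sd=\epsilon\}$ and of $\partial\cD$ have the same signs.

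\item \emph{A shortest path $\gamma$ in $\Sigma_\epsilon$ has a Lipschitz derivative, and $\gamma''=\alpha\,\nn(\gamma)$ a.e., where $\alpha\ge0$ vanishes when $\gamma\notin\partial\Sigma_\epsilon$}; see \cite{Can}.

Indeed, compare the energy of $\gamma$ with that of the projection of $\gamma+\tau X$ on $\Sigma_\epsilon$, and let $\tau\to0$. This gives $|\int\gamma'\cdot X'|\le C\int|X|$ for compactly supported $X$, so $\gamma''$ is bounded. Inward variations then give its direction.
\end{enumerate}

Let $B_r$ be the closed ball of radius $r$ in $\Sigma$ about a fixed point. Fix $R$ such that $\pi(B_{R-2})=\bar\cD$, and set $B=B_R$.

\begin{Definition}
A \emph{test function} is an element of $C^2(\tilde\Sigma,\R)$. For $J\subset[0,T]$, a test function $\psi$ is \emph{$J$-convex} if
\[
\nabla^2\psi\ge0\ \text{ on }B\qquad\text{and}\qquad\nabla\psi\cdot\nu\ge0\ \text{ on }J\times(B\cap\partial\Sigma).
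\]
It is \emph{strict} if both inequalities are strict with $J=[0,T]$.
\end{Definition}

The next proposition is the geometric core of the existence proof. It puts no restriction on the angle between $\nu$ and $\nn$.

\begin{Proposition}\label{pr:sep}
Let $p\in B$ and $0\le r<r'$. There is a strict test function that is negative on $B\cap\{\delta(p,\cdot)\le r\}$ and positive on $B\cap\{\delta(p,\cdot)\ge r'\}$.
\end{Proposition}

\begin{proof}
Fix $\eta>0$ with $4\kappa\eta\le1$ and $2\eta<r'^2-r^2$.

1. We first find a test function $\rho$ such that
\begin{equation}\label{eq:rho}
|\rho-\delta(p,\cdot)^2|\le\eta\ \text{ and }\ \nabla^2\rho\ge2I\ \text{ on }B,\qquad\nabla\rho\cdot\nn\ge-\eta\ \text{ on }B\cap\partial\Sigma.
\end{equation}
Let $\rho_\epsilon=\delta_\epsilon(p,\cdot)^2$, with $\epsilon>0$ small. By (a), $\nabla^2\rho_\epsilon\ge2I$ in the sense of distributions in the interior of $\Sigma_\epsilon$.

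Let $x\neq p$ be a point of differentiability of $\rho_\epsilon$ with $|\sd(x)|<\epsilon$ and $\ell:=\delta_\epsilon(p,x)\le2R+1$. If $\gamma$ is the shortest path from $x$ to $p$ in $\Sigma_\epsilon$, then $\nabla\rho_\epsilon(x)=-2\ell\gamma'(0)$. When $\ell\ge\sqrt\epsilon$, fact (b) gives $(\sd\circ\gamma)''\ge-\kappa$ on $[0,\sqrt\epsilon]$, so that
\[
\epsilon\ge\sd(\gamma(\sqrt\epsilon))\ge-\epsilon+\sqrt\epsilon\,\gamma'(0)\cdot\nn(x)-\kappa\epsilon/2.
\]
Thus $\nabla\rho_\epsilon(x)\cdot\nn(x)\ge-C\sqrt\epsilon$, and this is also true when $\ell<\sqrt\epsilon$. In view of \eqref{eq:metrics}, we obtain \eqref{eq:rho} by taking $\epsilon$ small, mollifying $\rho_\epsilon$ at a much smaller scale, and cutting off away from $B$.

2. Set $N=\sup|\nu-\nn|$ and, on $\partial\Sigma$, $\vartheta=\max_t|\nabla\rho\cdot(\nu(t,\cdot)-\nn)|$. Under \textbf{(G)}, either the tangent space is a line or $\nu=\nn$. In both cases,
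\begin{equation}\label{eq:dim2}
\vartheta\le N|\nabla\rho\cdot\tau|\quad\text{for every unit tangent vector }\tau.
\end{equation}
Let $\lambda=1+\kappa^2N^2/2$ and $\psi_0=e^{\lambda\rho}/\lambda$. Choose a smooth function $a$ such that
\[
e^{\lambda\rho}(\eta+\vartheta)<a<e^{\lambda\rho}(2\eta+\vartheta)\quad\text{on }B\cap\partial\Sigma.
\]
On this set we then have $\nabla\psi_0\cdot\nu+a>0$. By \eqref{eq:dim2}, the matrix $Q=\nabla^2\psi_0+a\nabla^2\sd+\nn\nabla a^\dagger+\nabla a\,\nn^\dagger$ satisfies there, for every unit tangent vector $\tau$,
\[
\tau^\dagger Q\tau\ge e^{\lambda\rho}\big(2+\lambda|\nabla\rho\cdot\tau|^2-2\kappa\eta-\kappa N|\nabla\rho\cdot\tau|\big)\ge e^{\lambda\rho}.
\]
By compactness, there is $M$ such that $Q+M\nn\nn^\dagger$ is uniformly positive definite near $B\cap\partial\Sigma$.

3. For small $\sigma>0$, set $u=(1+\sd/\sigma)^+$ and $\psi=\psi_0+\sigma au^3/3$. On $B\cap\partial\Sigma$ we have $\nabla\psi\cdot\nu=\nabla\psi_0\cdot\nu+a+O(\sigma)>0$. On $B$ we have $0\le u\le1$, and $2a/\sigma\ge M$ wherever $u>0$. Therefore
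\[
\nabla^2\psi=(1-u^2)\nabla^2\psi_0+u^2Q+\frac{2au}{\sigma}\nn\nn^\dagger+O(\sigma)\ge(1-u^2)\nabla^2\psi_0+u^2(Q+M\nn\nn^\dagger)+O(\sigma).
\]
So $\psi$ is strict for small $\sigma$. By \eqref{eq:rho}, the maximum of $\psi_0$ on the first set in the statement is less than its minimum on the second. The same holds for $\psi$ when $\sigma$ is small, and it remains to subtract a constant.
\end{proof}

We also need barycentres in the sense of \'Emery and Mokobodzki \cite{EM}.

\begin{Lemma}\label{le:bar}
For each $t\in[0,T]$ there is a Borel map $\mathfrak b_t$ from the probability measures on $B$ to $B$ such that $\psi(\mathfrak b_t(\mu))\le\int\psi\,\ud\mu$ for all $\mu$ and all $\{t\}$-convex $\psi$.
\end{Lemma}

\begin{proof}
Let $\gamma$ be the shortest path between two points of $B$. It stays in $B$. Let $\alpha$ be as in (b). At almost every point where $\alpha>0$, the vector $\gamma'$ is tangent to $\partial\Sigma$, so \textbf{(G)} gives $\nu=\nn+(\nu\cdot\gamma')\gamma'$ there, with $\nu=\nu(t,\gamma)$. Reparametrise $\gamma$ by $u\in[0,1]$, in such a way that $\dot s=\ud s/\ud u$ is proportional to $\exp\int_0^s\alpha\,\nu\cdot\gamma'$. The new curve $\tilde\gamma$ has a Lipschitz derivative, and
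\[
\tilde\gamma''=\dot s^2\alpha\,\big(\nn+(\nu\cdot\gamma')\gamma'\big)=\dot s^2\alpha\,\nu .
\]
Hence $\psi\circ\tilde\gamma$ is convex for every $\{t\}$-convex $\psi$. By induction on the number of atoms, every finitely supported $\mu$ admits a point $y\in B$ with $\psi(y)\le\int\psi\,\ud\mu$ for all such $\psi$.

The set of pairs $(\mu,y)$ with this property is compact. By density, its section is non-empty for every $\mu$, and the measurable selection theorem applies.
\end{proof}

\subsection{A selection result}

Bounded sequences of approximate solutions need not be relatively compact in $L^2$. The next result shows that a convergent one can nevertheless be found.

Fix $N\ge1$. For $t\in\T$, let $\cX_t$ be the set of families $y=(y_q)_{q\in\T\cap[t,T]}$, where $y_q$ is an $\cF_q$-measurable random variable in the closed unit ball of $\R^N$. A subset of $\cX_t$ is \emph{decomposable} if it contains $\1_Ay+\1_{A^c}y'$ whenever it contains $y,y'$ and $A\in\cF_t$.

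\begin{Proposition}\label{pr:select}
For $t\in\T$, let $(\cA^n_t)_n$ be a decreasing sequence of decomposable subsets of $\cX_t$, whose elements take values in the unit sphere. Assume that:
\begin{enumerate}[i)]
\item $\cA_T^n$ consists of a single element;
\item for $s<t$, each element of $\cA^n_t$ is the restriction of an element of $\cA^n_s$.
\end{enumerate}
Then there exist $y^n\in\cA^n_0$ such that $(y^n_q)_n$ converges in $L^2$ for every $q\in\T$.
\end{Proposition}

\begin{proof}
1. Let $(\zeta_i)_{i\ge0}$ be indicators spanning a dense subspace of $L^2(\cF_T)$, with $\zeta_0=1$. For $y\in\cX_t$, let $\mathcal J_ty=(\E_t[\zeta_iy_q])_{i,q}$. This is an $\cF_t$-measurable random variable in a compact metric space, and it determines $y$. Equip $\cX_t$ with the metric of convergence in probability of $\mathcal J_ty$. Convergence in $\cX_t$ implies weak convergence of each $y_q$ in $L^2$, and strong convergence of $y_t$. The space $\cX_t$ is separable. It is also complete, since a Cauchy sequence converges to any of its weak cluster points. We call a set \emph{stable} if it is closed and decomposable.

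2. We prove the following claim.
\begin{quote}
Let $s<t$, let $(S^n)$ be a decreasing sequence of stable subsets of $\cX_s$, and let $y^n\in S^n$. If the restrictions of the $y^n$ converge to $y$ in $\cX_t$, then $y$ is the restriction of an element of $\bigcap_nS^n$.
\end{quote}
Passing to a subsequence, we may assume that $\mathcal J_ty^n\to\mathcal J_ty$ a.s. There are $\cF_s$-measurable integers $m_n\ge n$ such that $\mathcal J_sy^{m_n}$ converges a.s. This is the measurable Bolzano--Weierstrass lemma \cite{KS}, applied to each coordinate and followed by a diagonal extraction. By stability, $y^{m_n}\in S^n$. This sequence converges in $\cX_s$ to an element of $\bigcap_n S^n$, and its restrictions still converge to $y$ in $\cX_t$. The claim follows from uniqueness of weak limits.

3. Call \emph{system} a family $(S_t)_{t\in\T}$ of stable sets $S_t\subset\cX_t$ such that:
\begin{itemize}
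\item $S_T$ is the singleton in i);
\item $|y_t|=1$ for all $y\in S_t$;
\item for $s<t$, each element of $S_t$ extends to an element of $S_s$.
\end{itemize}
The sets $S_t$ are then non-empty. By step 2, the closures of the $\cA^n_t$ form a system for each $n$, and the intersection of a decreasing sequence of systems is a system. By separability, the intersection of a chain of systems equals that of a countable subchain. Zorn's lemma thus gives a minimal system $(S_t)$ with $S_t\subset\bigcap_n\overline{\cA^n_t}$.

4. Fix $q\in\T\setminus\{0\}$. Let $S'_t=S_t$ for $t\ge q$. For $t<q$, let $S'_t$ be the closure of $P_t=\{y\in S_t:|y_q|=1\}$. We check that $(S'_t)$ has the extension property. If $s<q\le t$, extend first to $S_q$ and then to $S_s$; the result lies in $P_s$. If $s<t<q$, elements of $P_t$ extend to elements of $P_s$, and step 2 deals with the closure. So $(S'_t)$ is a system, and by minimality $P_0$ is dense in $S_0$.

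It follows that the sets $\{y\in S_0:\E|y_q|^2>1-1/m\}$ are dense in $S_0$. They are open, by weak lower semicontinuity of the norm. Baire's theorem yields $y\in S_0$ with $|y_q|=1$ for all $q\in\T$. Choose $y^n\in\cA^n_0$ converging to $y$ in $\cX_0$. Then $y^n_q\to y_q$ weakly in $L^2$, with equal norms, hence strongly.
\end{proof}

\section{Existence in the plane and in domains with one concave direction}\label{se:exist}

\begin{Theorem}\label{th:exist}
Assume \textbf{(A)} and \textbf{(G)}. Then \eqref{eq:main} has a solution such that $K$ is absolutely continuous and, for some $c=c(\cD,\nu,L,T)$,
\begin{equation}\label{eq:bmo}
\E_t\Big[\int_t^T|Z_s|^2\ud s+K_T-K_t\Big]\le c,\qquad t\le T.
\end{equation}
In particular, for $d=2$, Assumption \textbf{(A)} alone implies existence.
\end{Theorem}

We first introduce the approximation used in the proof.

\subsection{A backward scheme}

By Proposition \ref{pr:sep}, we can fix a strict test function $\Lambda$ with $\Lambda\le-1$ on $B_{R-2}$ and $\Lambda>0$ on $B\setminus B_{R-1}$.

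Let $I=[a,b)$ be a dyadic interval, and let $\eta$ be $\cF_b$-measurable with values in $B\cap\{\Lambda\le0\}$. Let $\hat\eta$ be the image under $\mathfrak b_a$ of the conditional law of $\eta$ given $\cF_a$. Then $\Lambda(\hat\eta)\le0$, so $\hat\eta\in B_{R-1}$. Define $Z$ on $I$ by
\[
\pi(\eta)=\E_a[\pi(\eta)]+\int_IZ_s\,\ud W_s,
\]
and let $F_s$ be the projection of $f(s,\hat\eta,Z_s)$ on the centred ball of radius $|I|^{-1/4}$. Finally, set
\[
v=\E_a\Big[\int_IF_s\,\ud s\Big],\qquad x=\hat\eta+v,\qquad\cS_I\eta=x-2\,\sd(x)^+\,\nu(a,\mathfrak Px).
\]
We have $\sd(x)^+\le|v|\le|I|^{3/4}$ and $\nu\cdot\nn=1$. Hence $\mathfrak Px$ and $\cS_I\eta$ belong to $B$ once $|I|$ is below a fixed threshold, which we assume from now on. All these operations are local: on an event of $\cF_a$, their result depends only on the restriction of $\eta$ to that event.

\begin{Lemma}\label{le:step}
Let $G=\E_a[\Lambda(\eta)]-\Lambda(\hat\eta)\ge0$. There are constants, independent of $I$ and $\eta$, such that for each test function $g$ and each $\{a\}$-convex $\psi$,
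\begin{gather}
\big|\E_a[g(\eta)]-g(\hat\eta)\big|+\E_a\big[|g(\eta)-g(\hat\eta)|^2\big]\le C_gG,\label{eq:s1}\\
|g(\cS_I\eta)-g(\hat\eta)|\le C_g\big(|I|+\sqrt{|I|G}\big),\label{eq:s2}\\
\Lambda(\cS_I\eta)+G/2\le\E_a[\Lambda(\eta)]+C_0|I|,\label{eq:s3}\\
\psi(\cS_I\eta)\le\E_a\Big[\psi(\eta)+\int_I\nabla\psi(\hat\eta)\cdot F_s\,\ud s\Big]+C_\psi|I|^{3/2}.\label{eq:s4}
\end{gather}
\end{Lemma}

\begin{proof}
Since $\Lambda$ is strict, the functions $C\Lambda\pm g$ and $C\Lambda-(g-c)^2$, with $|c|\le\sup_B|g|$, are $[0,T]$-convex for $C$ large. Lemma \ref{le:bar} then gives \eqref{eq:s1}. Taking for $g$ the coordinates of $\pi$, we get
\begin{equation}\label{eq:s5}
\E_a\Big[\int_I|Z_s|^2\ud s\Big]\le CG.
\end{equation}
Hence $|v|\le C(|I|+\sqrt{|I|G})$, which proves \eqref{eq:s2}. Inequality \eqref{eq:s3} follows from \eqref{eq:s2} with $g=\Lambda$ and Young's inequality.

If $\sd(x)>0$, then $\nabla\psi(\mathfrak Px)\cdot\nu(a,\mathfrak Px)\ge0$, so $\nabla\psi(\hat\eta)\cdot\nu(a,\mathfrak Px)\ge-C_\psi|v|$. Taylor's formula therefore gives, in all cases,
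\[
\psi(\cS_I\eta)\le\psi(\hat\eta)+\nabla\psi(\hat\eta)\cdot v+C_\psi|v|^2 .
\]
Since $\psi(\hat\eta)\le\E_a[\psi(\eta)]$, this proves \eqref{eq:s4}.
\end{proof}

It is enough to prove Theorem \ref{th:exist} when $C_0T\le1$. Indeed, $C_0$ does not depend on the terminal condition, and we never use that $\cF_0$ is trivial. So we can solve the equation in $\bar\cD$ on finitely many successive intervals, lifting the terminal condition afresh each time. We thus assume $C_0T\le1$, and fix a measurable lift $\tilde\xi$ of $\xi$ with values in $B_{R-2}$.

To obtain decomposable sets, we allow random time grids.

\begin{Definition}
Let $t\in\T$. A \emph{scheme of order $n$ on $[t,T]$} consists of the following.
\begin{enumerate}[i)]
\item Finitely many dyadic intervals $I=[a,b)$ with $|I|\le2^{-n}T$, and events $E_I\in\cF_a$. For each $\omega$, the intervals with $\omega\in E_I$ form a partition of $[t,T)$.
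\item An adapted process $Y$ in $B\cap\{\Lambda\le0\}$, such that $Y_T=\tilde\xi$, $\Lambda(Y_t)\le-1+C_0(T-t)$, and $Y_s=\cS_IY_b$ on $E_I$ for all $s\in I=[a,b)$.
\end{enumerate}
\end{Definition}

By locality, two schemes of order $n$ on $[t,T]$ can be pasted along an event of $\cF_t$. By \eqref{eq:s3}, a scheme on $[t,T]$ extends to $[s,T]$ for any $s<t$ in $\T$, using a fine deterministic grid on $[s,t]$.

\subsection{Passing to the limit}

\begin{proof}[Proof of Theorem \ref{th:exist}]
1. Embed $B$ homeomorphically in the unit sphere of some $\R^N$, and apply Proposition \ref{pr:select} to the values of the schemes at dyadic times. We get schemes $Y^n$ of order $n$ on $[0,T]$, and $B$-valued random variables $Y_q$, such that $Y^n_q\to Y_q$ in probability for every $q\in\T$.

Let $\hat Y^n,Z^n,F^n$ be the processes equal on $E_I\times I$ to the quantities $\hat\eta,Z,F$ built from $\eta=Y^n_b$. Let $G^n_I$ be the corresponding value of $G$. For $q<q'$ in $\T_n$, set
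\[
e^n(q,q')=\E\sum_{I\subset[q,q')}\1_{E_I}(G^n_I+|I|).
\]
This is additive in the interval, and $e^n(0,T)\le C$ by \eqref{eq:s3}. By \eqref{eq:s5}, $(Z^n)$ and $(F^n)$ are bounded in $L^2(\ud t\otimes\ud\mathbb P)$. Summing \eqref{eq:s4}, we get for every $[q,q']$-convex $\psi$
\begin{equation}\label{eq:sub}
\psi(Y^n_q)\le\E_q\Big[\psi(Y^n_{q'})+\int_q^{q'}\nabla\psi(\hat Y^n_s)\cdot F^n_s\,\ud s\Big]+C_\psi2^{-n/2}.
\end{equation}

2. We show that $(Y_q)$ extends to a continuous process. Let $\psi$ be strict, and let $\Gamma^\psi$ be a weak cluster point of $\nabla\psi(\hat Y^n)\cdot F^n$. By \eqref{eq:sub}, $\psi(Y_q)+\int_0^q\Gamma^\psi_s\ud s$ is a submartingale indexed by $\T$.

By Proposition \ref{pr:sep} and Lindel\"of's theorem, there is a countable family $\Psi$ of strict test functions such that
\begin{equation}\label{eq:order}
\text{if $x,y\in B$ and $\psi(x)\le\psi(y)$ for all $\psi\in\Psi$, then $x=y$.}
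\end{equation}
As $B$ is compact and $\Psi$ separates its points, $Y$ has a.s.\ right and left limits along $\T$ at all times. For $\psi\in\Psi$ and $q<T$, right-continuity of the filtration gives $\psi(Y_q)\le\psi(Y_{q+})$. Hence $Y_q=Y_{q+}$, by \eqref{eq:order}, and $Y$ extends to a c\`adl\`ag process.

All martingales of the Brownian filtration are continuous. By the Doob--Meyer decomposition, the jumps of $\psi(Y)$ are therefore non-negative, for all $\psi\in\Psi$. By \eqref{eq:order} again, $Y$ is continuous.

Each coordinate of $\pi$ is a difference of strict test functions. Therefore
\[
\pi(Y_t)=\pi(Y_0)+V_t+\int_0^tZ_s\,\ud W_s,
\]
where $V$ is continuous with integrable variation and the stochastic integral is a martingale.

3.a We show that $\hat Y^n\to Y$ in measure. Let $g$ be a test function, let $q<q'$ be consecutive points of $\T_m$, and let $n\ge m$, $s\in[q,q')$. Write $g(Y^n_{q'})-g(\hat Y^n_s)$ as a telescopic sum over the intervals of the scheme. The terms $\1_{E_I}(g(Y^n_b)-\E_a[g(Y^n_b)])$ are orthogonal, being stochastic integrals over disjoint predictable sets. By \eqref{eq:s1}, their sum has second moment at most $C_ge^n(q,q')$. By \eqref{eq:s1} and \eqref{eq:s2}, the remaining terms have total $L^1$ norm at most $C_ge^n(q,q')$. Integrating in $s$ and using the Cauchy--Schwarz inequality, we obtain
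\[
\sum_{[q,q')}\E\int_q^{q'}|g(Y^n_{q'})-g(\hat Y^n_s)|\,\ud s\le C_g2^{-m/2}.
\]
We conclude by letting $n\to\infty$ and then $m\to\infty$, using the continuity of $Y$.

3.b We show that $Z^n\to Z$ in measure; compare with the conclusion of Peng's monotonic limit theorem \cite{Peng}. With $q,q'$ as above, \eqref{eq:s1} and \eqref{eq:s2} give
\[
\E\Big|\pi(Y^n_{q'})-\pi(Y^n_q)-\int_q^{q'}Z^n_s\,\ud W_s\Big|\le Ce^n(q,q').
\]
Hence the numbers $a^n_q=\E|\int_q^{q'}(Z^n_s-Z_s)\ud W_s|$ satisfy $\limsup_n\sum_qa^n_q\le C$, with $C$ independent of $m$. We now apply H\"older's inequality, the Burkholder--Davis--Gundy inequality with exponent $1/2$, and Doob's weak $L^1$ inequality. They give
\[
\E\int_q^{q'}|Z^n_s-Z_s|^{1/2}\ud s\le C2^{-3m/4}\,\E\Big[\Big(\int_q^{q'}|Z^n_s-Z_s|^2\ud s\Big)^{1/4}\Big]\le C2^{-3m/4}\sqrt{a^n_q}.
\]
Summing over the $2^m$ intervals, we get $\limsup_n\E\int_0^T|Z^n_s-Z_s|^{1/2}\ud s\le C2^{-m/4}$ for every $m$. This proves the claim.

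Consequently $F^n\to F:=f(\cdot,Y,Z)$ in measure, and in $L^1$ by the $L^2$ bound. Passing to the limit in \eqref{eq:sub}, we see that $\psi(Y)+\int_0^\cdot\nabla\psi(Y_s)\cdot F_s\,\ud s$ is a submartingale on $[q,q']$, whenever $q<q'$ are in $\T$ and $\psi$ is $[q,q']$-convex. With $A=V+\int_0^\cdot F_s\,\ud s$, It\^o's formula turns this into
\begin{equation}\label{eq:meas}
\nabla\psi(Y_t)\cdot\ud A_t+\tfrac12\mathrm{Tr}[Z_t^\dagger\nabla^2\psi(Y_t)Z_t]\,\ud t\ge0\quad\text{on }[q,q'].
\end{equation}

4. We identify $A$. For $v\in\mathbb Q^d$, consider the relatively open set
\[
O_v=\{(t,y)\in[0,T]\times B:\ y\notin\partial\Sigma\ \text{ or }\ v\cdot\nu(t,y)>0\}.
\]
Let $(t,p)\in O_v$. Choose $r'>0$ and a neighbourhood $J=[q,q']$ of $t$ in $[0,T]$, with dyadic ends, such that $J\times(B\cap\{\delta(p,\cdot)<r'\})\subset O_v$. Let $\psi_p$ be given by Proposition \ref{pr:sep} with $r=0$.

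The function $\psi=v\cdot\pi+M(\psi_p^+)^3$ is $J$-convex for $M$ large. Indeed, its Hessian is non-negative. At boundary points within distance $r'$ of $p$, both terms have a non-negative derivative along $\nu$. At the other boundary points of $B$, both $\psi_p$ and $\nabla\psi_p\cdot\nu$ are bounded below by a positive constant.

Now $\psi=v\cdot\pi$ on the neighbourhood $\{\psi_p<0\}$ of $p$. So \eqref{eq:meas} gives $v\cdot\ud A\ge0$ on $\{s\in J:\psi_p(Y_s)<0\}$. Countably many such neighbourhoods cover $O_v$, hence $v\cdot\ud A\ge0$ on $\{s:(s,Y_s)\in O_v\}$.

Write $\ud A=a\,\ud|A|$ with $|a|=1$. For $\ud|A|$-almost every $s$, we have $v\cdot a_s\ge0$ for all $v\in\mathbb Q^d$ such that $(s,Y_s)\in O_v$. This forces $Y_s\in\partial\Sigma$ and $a_s=\nu(s,Y_s)/|\nu(s,Y_s)|$. With $\ud K=\ud|A|/|\nu|$, the triple $(\pi(Y),Z,K)$ solves \eqref{eq:main}.

5. Apply It\^o's formula to the bounded process $\Lambda(Y)$. Since $\Lambda$ is strict and $|F|\le L(1+|Z|)$, Young's inequality and localisation give \eqref{eq:bmo}. Finally, we argue as in \cite{CR}. Let $\tilde\sd$ be a $C^2$ function that is negative in $\cD$ and equal to $\sd$ near $\partial\cD$. Tanaka's formula gives $\1_{\{\tilde\sd(Y)=0\}}\,\ud\tilde\sd(Y)\le0$. Hence $\ud K_t\le(|F_t|+\frac\kappa2|Z_t|^2)\,\ud t$.
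\end{proof}

\section{Non-existence in higher dimension}\label{se:non}

Throughout this section, the reflection is normal.

\begin{Theorem}\label{th:non}
Let $d\ge3$. There is a bounded $C^\infty$ domain $\cD\subset\R^d$, with $\bar\cD$ diffeomorphic to a closed ball, that has the following property. For all $T>0$, $k\ge1$, $r\in\mathbb N$ and $\eta>0$, there exist
\begin{enumerate}[i)]
\item a deterministic driver $f=f(t,y)$ of class $C^\infty$ on $[0,T]\times\R^d$, with $\|f\|_{C^r}\le\eta$,
\item an $\cF_T$-measurable terminal condition $\xi$ with values in a five-point subset of $\cD$,
\end{enumerate}
such that \eqref{eq:main} has no weak solution.
\end{Theorem}

The proof requires some preparation.

\subsection{A uniqueness result}

Let $h$ be an affine function with $|\nabla h|=1$, which we regard as a height. We consider $C^1$ domains such that
\begin{equation}\label{eq:hyp}
2h(y)\,(y-y')\cdot\nn(y)\ge|y-y'|^2\,\nabla h\cdot\nn(y)\qquad\text{for all }y\in\partial\cD\cap\{h>0\},\ y'\in\bar\cD.
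\end{equation}
This is a convexity condition for the hyperbolic metric of the half-space $\{h>0\}$. For example, it holds outside a ball centred on $\{h=0\}$. The function $U$ in the next proof is an ambient version of the one used by Kendall on the hemisphere \cite{Ken91}.

\begin{Proposition}\label{pr:uniq}
Let $\cD$ be bounded and satisfy \eqref{eq:hyp}, where $h$ may be random and $\cF_a$-measurable. Let $f$ be independent of $z$, bounded by $L>0$, and $L$-Lipschitz in $y$. Let $Y$ and $\bar Y$ be weak solutions on $[a,b]$, defined on the same space, with $Y_b=\bar Y_b$. Assume that:
\begin{enumerate}[i)]
\item $2c\le h(\bar Y)\le2$ on $[a,b]$, for some constant $c>0$;
\item $\nabla h\cdot\nn\le0$ at every point of $\partial\cD\cap\{h\le2\}$ visited by $Y$ or $\bar Y$.
\end{enumerate}
Then $Y=\bar Y$ on $[a,b]$.
\end{Proposition}

\begin{proof}
By backward induction, we may assume that $b-a\le c/L$. Below, $N$ denotes various local martingales.

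1. Let $x_t=2c-L(b-t)-h(Y_t)$. By ii), the finite variation part of $x$ is non-decreasing on $\{x>0\}$. Thus $(x^+)^3$ is a bounded submartingale, and it vanishes at time $b$. It follows that $x\le0$, so $h(Y)\ge c$ on $[a,b]$.

2. The process $\Theta_t=-\int_a^t\nabla h\cdot\nn(\bar Y_s)\,h(\bar Y_s)^{-1}\ud\bar K_s$ is non-decreasing, and
\[
\ud h(\bar Y_t)=-\nabla h\cdot f(t,\bar Y_t)\,\ud t-h(\bar Y_t)\,\ud\Theta_t+\ud N_t .
\]
Hence $e^{\Theta_t-Lt/c}h(\bar Y_t)$ is a positive local supermartingale. By i), $\E[e^{\Theta_b}]<\infty$.

3. Let $V=Y-\bar Y$ and $U=|V|^2/h(Y)$. The function $(v,x)\mapsto|v|^2/x$ is convex on $\{x>0\}$. It\^o's formula therefore gives, with $C=2L+L/c$,
\[
\ud U\ge-CU\,\ud t+\Big(\frac{2V\cdot\nn(Y)}{h(Y)}-\frac{|V|^2\,\nabla h\cdot\nn(Y)}{h(Y)^2}\Big)\ud K-\frac{2V\cdot\nn(\bar Y)}{h(Y)}\,\ud\bar K+\ud N.
\]
By \eqref{eq:hyp} at $Y$, the $\ud K$ term is non-negative. By \eqref{eq:hyp} at $\bar Y$, the $\ud\bar K$ term is at least $-U\,\ud\Theta$. So $e^{Ct+\Theta_t}U_t$ is a non-negative local submartingale. By step 2, it is dominated by an integrable random variable. It vanishes at time $b$, hence identically.
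\end{proof}

We next give a way of producing domains that satisfy \eqref{eq:hyp}. Say that $\phi\in C^1(\R^d)$ is \emph{$h$-spherical} if for each $y$ there is $\alpha\in\R$ such that
\begin{equation}\label{eq:sph}
\phi(y')\ge\phi(y)+\nabla\phi(y)\cdot(y'-y)+\alpha|y'-y|^2\ \text{ for all }y',\qquad\nabla h\cdot\nabla\phi(y)\le2\alpha h(y).
\end{equation}
If moreover $\nabla\phi\ne0$ on $\{\phi=0\}$, then each component of $\{\phi<0\}$ satisfies \eqref{eq:hyp}. Indeed, for $y,y'$ as in \eqref{eq:hyp}, the first inequality gives $(y-y')\cdot\nabla\phi(y)\ge\alpha|y-y'|^2$, and the second bounds $\alpha$ from below.

Two examples are immediate. The function $|y-c|^2-\rho^2$ is $h$-spherical, with $\alpha=1$, if $h(c)\ge0$. The function $1-\mathrm{dist}(y,\cC)^2$ is $h$-spherical, with $\alpha=-1$, if $\cC$ is a closed convex subset of $\{h\le0\}$.

To combine such functions, we use the regularised maximum \cite[Lemma I.5.18]{Dem}
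\[
M_\sigma(x)=\int\max_i(x_i+\sigma s_i)\prod_i\vartheta(s_i)\,\ud s,
\]
where $\vartheta$ is a smooth even probability density supported in $[-1,1]$. The function $M_\sigma$ is smooth and convex, and $\max\le M_\sigma\le\max+\sigma$. Its gradient is a probability vector carried by the indices with $x_i\ge\max x-2\sigma$. If there is only one such index, then $M_\sigma=\max$.

Let $\phi=M_\sigma((\phi_i)_i)$. If all the $\phi_i$ are $h$-spherical, then by convexity so is $\phi$, with $\alpha=\sum_i\alpha_i\,\partial_iM_\sigma$. At a zero of $\phi$, all the $\phi_i$ are non-positive, and $\nabla\phi$ is a convex combination of the gradients of those $\phi_i$ that are at least $-3\sigma$. We call these functions \emph{active}.

\medskip
Finally, we need a random walk that has already made infinitely many steps at every positive time. We obtain it by coupling from the past \cite{PW}; see \cite{ES} for the analogous phenomenon for Brownian motion on a circle. Set $t_n=T/(n+1)$ and $s_n=(t_{n+1}+t_n)/2$, for $n\ge0$.

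\begin{Lemma}\label{le:walk}
There are $\cF_{s_n}$-measurable random variables $J_n\in\mathbb Z/5\mathbb Z$ and $\varepsilon_n\in\{-1,1\}$, $n\ge0$, such that $J_n=J_{n+1}+\varepsilon_n$ and $\E_{t_{n+1}}[\varepsilon_n]=0$.
\end{Lemma}

\begin{proof}
Cut $[t_{n+1},s_n]$ into five intervals, and let $(\varepsilon^j_n)_{j\in\mathbb Z/5\mathbb Z}$ be the signs of the increments of $W^1$ over them. The maps $R_n(j)=j+\varepsilon_n^j$ are i.i.d. Every state can reach $0$ in exactly four steps, so $R_n\circ\dots\circ R_{n+3}$ is constant with positive probability. Hence, a.s., $R_n\circ\dots\circ R_m$ is constant for large $m$, with a value that does not depend on $m$. Call this value $J_n$, and set $\varepsilon_n=\varepsilon_n^{J_{n+1}}$.
\end{proof}

\subsection{The smooth counter-example}

The model is the region above a hemispherical dome standing on a floor. The base of the dome is a closed geodesic. It lies in a corner, however, and rounding the corner would destroy it. We therefore use five overlapping domes. The closed geodesic then alternates between segments, where it touches only the floor, and arcs, where it touches only a dome. Under each arc we dig a shallow ditch, and we show that no solution enters the ditches.

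Let $e$ be the last basis vector of $\R^d$, and set $h(y)=y\cdot e$ and $w=y-h(y)e$. Let
\[
u_s=\big(\cos\tfrac{2\pi s}5,\sin\tfrac{2\pi s}5,0,\dots,0\big),\qquad c_j=u_j/10,\quad j\in\mathbb Z/5\mathbb Z.
\]
In the plane of the first two coordinates, let $\Gamma$ be the curve of points at distance $1$ from the convex hull of the $c_j$. It consists of the arcs $A_j=\{c_j+u_s:|s-j|\le1/2\}$ and of five segments. Let $m_j$ be the midpoint of the segment joining $A_j$ to $A_{j+1}$. For $y\in\Gamma$ we have $|y-c_j|\ge1$, with equality only on $A_j$.

The affine function $g_j(w)=(w-c_j)\cdot u_j-1/2$ takes values in $[0.3,0.5]$ on $A_j$. In the hyperplane $\{h=0\}$, choose open neighbourhoods $U_j$ of $A_j$ whose closures are disjoint, contain no $m_i$, and satisfy
\[
\tfrac14\le g_j\le1,\qquad|w|\le\tfrac32,\qquad|w-c_i|>1\ \text{ for }i\ne j\qquad\text{on }\bar U_j.
\]
Let $\mu\ge0$ be smooth, compactly supported in $\bigcup_jU_j$ and positive on the arcs, with $\mu$, $|\nabla\mu|$ and $|\nabla^2\mu|$ at most $1/200$. Consider the seven functions
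\[
\phi_j=1-|y-c_j|^2,\qquad\phi_\flat=-h-h^2-\mu(w),\qquad\phi_*=|y-5e|^2-(11/2)^2 .
\]
They describe the domes, the floor and an outer ball. All are $h$-spherical; for $\phi_\flat$, take $\alpha=-1$. Let $\phi$ be their regularised maximum, and set $\cD=\{\phi<0\}$.

\begin{Lemma}\label{le:domain}
For $\sigma$ small enough, the following hold.
\begin{enumerate}[i)]
\item $\cD$ is a smooth domain, and $\bar\cD$ is diffeomorphic to a closed ball.
\item $\cD$ satisfies \eqref{eq:hyp}, and $e\cdot\nn\le0$ on $\partial\cD\cap\{0\le h\le2\}$.
\item Near $\Gamma$, the set $\bar\cD$ coincides with the set $\mathcal K$ where all seven functions are non-positive. In particular, it coincides with $\{|y-c_j|\ge1\}$ near $A_j$, and with $\{h\ge0\}$ near $m_j$.
\item There is $\psi\in C^2(\R^d)$ such that $\nabla^2\psi\ge0$ on $\bar\cD$, $\nabla\psi\cdot\nn\ge0$ on $\partial\cD$, and $\psi>0$ on $\bar\cD\cap\{h<0\}$. Moreover, $\psi$ and $\nabla\psi$ vanish when $h\ge0$ or $w\notin\bigcup_jU_j$.
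\end{enumerate}
\end{Lemma}

\begin{proof}
On $\mathcal K$, the inequality $\phi_*\le0$ gives $h\ge-1/2$, and then $\phi_\flat\le0$ gives
\begin{equation}\label{eq:depth}
h\ge-2\mu(w)\ge-1/100.
\end{equation}

i) Let $X=\chi\,(y+e)+(1-\chi)(5e-y)$, where $\chi$ is smooth with values in $[0,1]$, equal to $1$ for $|y|\le3/2$ and to $0$ for $|y|\ge2$. Each of the seven functions has a negative derivative along $X$ at its zeros in $\mathcal K$:
\begin{itemize}
\item if $\phi_j=0$, then $X=y+e$ and $X\cdot\nabla\phi_j=-2(1+(y-c_j)\cdot c_j+h)<0$;
\item if $\phi_*=0$, then $|y|^2=21/4+10h>4$, so $X=-\nabla\phi_*/2$;
\item if $\phi_\flat=0$, then $X\cdot e\ge0.99$ and $X\cdot\nabla\phi_\flat\le-(1+2h)X\cdot e+|w||\nabla\mu|<0$.
\end{itemize}
By compactness, $X\cdot\nabla\phi<0$ on $\{\phi=0\}$ for small $\sigma$. Thus $\{\phi\le0\}$ is a compact smooth manifold with boundary, and $X$ points strictly inward. On this set, $X\cdot e\ge0.99$ where $h\le2$, and $X=5e-y$ where $h\ge2$. So every trajectory converges to $5e$. The flow identifies the complement of a small ball about $5e$ with a collar of its bounding sphere, which proves i).

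ii) The function $\phi$ is $h$-spherical. The derivatives of $\phi_j,\phi_\flat,\phi_*$ along $e$ are $-2h$, $-1-2h$ and $2(h-5)$. All are non-positive for $0\le h\le2$.

iii) At each point of $\Gamma$, the seven functions are non-positive and at most one vanishes. So, on a neighbourhood of $\Gamma$, the second largest is bounded above by a negative constant, hence is less than $-3\sigma$ for small $\sigma$. On this neighbourhood, $\phi$ equals the maximum where the maximum is at least $-\sigma$, and is negative elsewhere.

iv) Let $\theta_j\in C_c^\infty(U_j)$ equal $1$ near $U_j\cap\mathrm{supp}\,\mu$, and set
\[
\psi=\sum_j\theta_j(w)\,(h^-)^3/g_j(w)^2 .
\]
This function vanishes to second order on $\{h\ge0\}$. Let $y\in\bar\cD$ with $h<0$. By \eqref{eq:depth}, $w\in U_j\cap\mathrm{supp}\,\mu$ for some $j$. So near $y$ we have $\psi=|h|^3/g_j^2$, which is positive and convex, with $\nabla\psi=\psi\,(3e/h-2u_j/g_j)$. If $y\in\partial\cD$ and $\sigma$ is small, only $\phi_j$ and $\phi_\flat$ can be active at $y$. We compute
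\[
\nabla\psi\cdot\nabla\phi_j=2\psi\Big(\frac1{g_j}-1\Big)\ge0,\qquad\nabla\psi\cdot\nabla\phi_\flat=\psi\Big(\frac{3(1+2h)}{|h|}+\frac{2u_j\cdot\nabla\mu}{g_j}\Big)\ge0 .
\]
Hence $\nabla\psi\cdot\nn\ge0$.
\end{proof}

Tilting pieces of $\Gamma$ gives geodesics of positive height.

\begin{Lemma}\label{le:tilt}
For small $\epsilon>0$, there are points $p_j(\epsilon)$ and $q_j(\epsilon)$ within distance $C\epsilon$ of $m_j$, and $\nn$-geodesics $\gamma_j^\epsilon$, such that
\[
\gamma_j^\epsilon(0)=p_j(\epsilon),\qquad\gamma_j^\epsilon(\pm1)=q_{j\pm1}(\epsilon),\qquad\tfrac15\sin\epsilon\le h(\gamma^\epsilon_j)\le1 .
\]
\end{Lemma}

\begin{proof}
Let $\Gamma_j$ be the portion of $\Gamma$ centred at $m_j$ that ends slightly beyond $m_{j-1}$ and $m_{j+1}$. The only arcs it meets are $A_j$ and $A_{j+1}$. It lies on one side of the line through $c_j$ and $c_{j+1}$, at distance between $\cos(2\pi/5)-1/10>1/5$ and $1$. Rotate it about this line by the angle $\epsilon$, towards $e$. Call the result $\Gamma_j^\epsilon$, and let $p_j(\epsilon)$ be the image of $m_j$. The bounds on $h$ hold on $\Gamma^\epsilon_j$.

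The rotation preserves $\phi_j$ and $\phi_{j+1}$. The five other functions are negative on $\Gamma_j^\epsilon$ for small $\epsilon>0$. So $\Gamma^\epsilon_j\subset\bar\cD$, by Lemma \ref{le:domain} iii). The curve consists of segments and of arcs of great circles of the unit spheres about $c_j$ and $c_{j+1}$. On these arcs the acceleration points to the centre, that is, along $\nn$.

Let $\Pi_j$ be the hyperplane bisecting $[c_j,c_{j+1}]$ orthogonally. The curve $\Gamma$ crosses it orthogonally at $m_j$. So $\Gamma^\epsilon_{j-1}$ crosses it at a unique point $q_j(\epsilon)$ near $m_j$, and $|q_j(\epsilon)-m_j|\le C\epsilon$. The reflection in $\Pi_j$ exchanges $\Gamma_{j-1}^\epsilon$ and $\Gamma_{j+1}^\epsilon$, so $q_j(\epsilon)$ lies on both. This reflection also preserves $\Gamma_j^\epsilon$, so $p_j(\epsilon)$ is halfway between $q_{j-1}(\epsilon)$ and $q_{j+1}(\epsilon)$ along $\Gamma_j^\epsilon$. It remains to parametrise this portion at constant speed.
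\end{proof}

\begin{proof}[Proof of Theorem \ref{th:non}]
1. We define the data. Let $\epsilon_n=2^{-n}\epsilon$, with $\epsilon>0$ small. Let $\chi_j$ be smooth functions of $w$, equal to $1$ near $m_j$, whose supports are compact, pairwise disjoint, and disjoint from the $\bar U_i$. By rescaling a fixed smooth function, choose $\beta_n$ increasing from $0$ to $1$, with $\beta_n'$ compactly supported in $(s_n,t_n)$. Set
\[
f(t,y)=-\sum_{n\ge0}\beta_n'(t)\sum_j\chi_j(w)\big(p_j(\epsilon_n)-q_j(\epsilon_{n+1})\big),\qquad\xi=p_{J_0}(\epsilon).
\]
For every $r$, the $C^r$ norm of the $n$-th term is at most $C_{r,T}\,\epsilon\,2^{-n}(n+1)^{2r+2}$. So $f$ is smooth on $[0,T]\times\R^d$, and $\|f\|_{C^r}\le\eta$ for small $\epsilon$.

2. We define a continuous adapted process on $(0,T]$ by
\[
\bar Y_t=\begin{cases}\gamma_{J_{n+1}}^{\epsilon_{n+1}}\big(\E_t[\varepsilon_n]\big),&t\in[t_{n+1},s_n],\\[3pt]
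(1-\beta_n(t))\,q_{J_n}(\epsilon_{n+1})+\beta_n(t)\,p_{J_n}(\epsilon_n),&t\in[s_n,t_n].\end{cases}
\]
On $[t_{n+1},s_n]$ the driver vanishes, and Remark \ref{re:geo} applies. On $[s_n,t_n]$ the process stays in $\cD$, close to $m_{J_n}$, and $\ud\bar Y_t=-f(t,\bar Y_t)\,\ud t$. Thus, for each $a>0$, $\bar Y$ solves \eqref{eq:main} on $[a,T]$, and $h(\bar Y)$ lies there between a positive constant and $1$.

We have $|\bar Y_{t_n}-m_{J_n}|\le C\epsilon_n$ and $J_n\ne J_{n+1}$. Hence, almost surely, $\bar Y_t$ has no limit as $t\downarrow0$.

3. Suppose that $Y$ is a weak solution on $[0,T]$, and let $\psi$ be given by Lemma \ref{le:domain} iv). By the choice of the $\chi_j$, we have $\nabla\psi\cdot f=0$. So $\psi(Y)$ is a bounded non-negative submartingale with $\psi(Y_T)=0$. Hence $h(Y)\ge0$ on $[0,T]$.

By Lemma \ref{le:domain} ii), Proposition \ref{pr:uniq} applies on $[a,T]$ for each $a>0$. Therefore $Y=\bar Y$ on $(0,T]$. This contradicts the continuity of $Y$ at $0$.
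\end{proof}

\subsection{The zero driver and the Markovian framework}

If the curvature of the boundary is allowed to jump, no ditches are needed, and the same mechanism gives two further results. The first says that a random variable in $\bar\cD$ need not be the terminal value of any martingale of the manifold with boundary $\bar\cD$, in the sense of \cite{ACNR}. The second says that convexity cannot be removed from the Markovian existence theorem of \cite{CR}.

\begin{Theorem}\label{th:non2}
Let $T>0$. In each of the following situations, there are a bounded $C^{1,1}$ domain and data for which \eqref{eq:main}, with normal reflection, has no weak solution.
\begin{enumerate}[i)]
\item $d=4$, $k\ge1$ and $f=0$.
\item $d=8$, $k=7$, $\xi=g(W_T)$ and $f(t,y,z)=z\,b(t,W_t)+c(t,W_t)$. Here $g$ is smooth and constant outside a compact set, and $b,c$ are bounded and continuous.
\end{enumerate}
\end{Theorem}

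\begin{proof}
1. In both cases, we use $\phi=M_\sigma(\phi_1,\phi_*)$ with $\sigma$ small, where
\[
\phi_1=1-\mathrm{dist}(\cdot,\cC)^2,\qquad\phi_*=|\cdot-c_*|^2-(11/2)^2,
\]
and $\cC$ is closed and convex. The heights $h$ will satisfy
\begin{equation}\label{eq:height}
h\le0\text{ on }\cC,\qquad h(c_*)>2,\qquad\nabla h\cdot\nabla\phi_1\le0\text{ on }\{\phi_*\le0\}.
\end{equation}
Then $\phi$ is $C^{1,1}$ on bounded sets and $h$-spherical, and $\nabla h\cdot\nabla\phi_*<0$ on $\{h\le2\}$. This last set contains the zeros of $\phi$ where $\phi_1$ is active. The gradient of an active function does not vanish, so $\nabla\phi\neq0$ on $\{\phi=0\}$. Each component of $\{\phi<0\}$ is therefore a bounded $C^{1,1}$ domain satisfying \eqref{eq:hyp}, with $\nabla h\cdot\nn\le0$ at all boundary points where $h\le2$. We let $\cD$ be the component whose boundary carries the process $\bar Y$ defined below.

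2.a We prove i). Write $y=(v,\zeta)\in\mathbb C\times\mathbb C$. Take $\cC=\{0\}\times\{|\zeta|\le10\}$ and $c_*=(0,15)$. For $|\alpha|\le1/10$, the function $h_\alpha=\mathrm{Re}(e^{-i\alpha}\zeta)-10$ satisfies \eqref{eq:height}. Indeed,
\[
\nabla h_\alpha\cdot\nabla\phi_1=-2(|\zeta|-10)^+\cos(\arg\zeta-\alpha),
\]
and $|\arg\zeta|<1/2$ on $\{\phi_*\le0\}$. For small $\ell>0$ and $|\alpha|\le1/10$, the points
\[
P(\theta,\alpha,\ell)=\big(e^{i\theta}\cos\ell,\ (10+\sin\ell)e^{i\alpha}\big)
\]
lie on $\partial\cD$, where $\nn=(0,10e^{i\alpha})-P$. Let $\ell_n=2^{-n}\ell_0$, with $\ell_0$ small. We use two kinds of $\nn$-geodesics.

First fix $\alpha$. The points $P$ then lie on a two-dimensional unit sphere, with longitude $\theta$ and latitude $\ell$, and $h_\alpha(P)=\sin\ell$. Take the great circle tangent to the parallel at $P(\theta,\alpha,\ell_{n+1})$. It reaches the longitudes $\theta\pm2\pi/5$ at the latitude $\ell'_n$ given by $\tan\ell_n'=\cos(2\pi/5)\tan\ell_{n+1}$. We have $\ell_n/8\le\ell_n'<\ell_n$, and $h_\alpha\ge\sin\ell_n'$ along this arc.

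Next fix $\theta$. The points $P$ then lie on the outer half of a torus of revolution, with metric $\ud\ell^2+(10+\sin\ell)^2\ud\alpha^2$. Its normal is $\nn$, and its normal curvatures in that direction lie in $[0,1]$. Its geodesics are thus $\nn$-geodesics. Take the unit speed geodesic tangent to the parallel at $P(\theta,\alpha,\ell_n')$. It satisfies
\[
\ddot\ell=(1-\dot\ell^2)\frac{\cos\ell}{10+\sin\ell}\ge\frac1{20}
\]
as long as $\ell$ and $\dot\ell$ are small. So, after a length at most $C\sqrt{\ell_n}$ in each direction, it reaches $P(\theta,\alpha\pm a_n,\ell_n)$, where $a_n\le C\sqrt{\ell_n}$ does not depend on $(\theta,\alpha)$. Along this arc, $h_\alpha$ starts from $\sin\ell_n'$ with zero slope. Its second derivative is bounded in modulus by $|\nabla h_\alpha\cdot\nn|\le\ell_n$. Hence $h_\alpha\ge\sin\ell'_n-C\ell_n^2>0$. We also take $\ell_0$ so small that $\sum_na_n<1/10$.

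2.b Let $\varepsilon'_n$ be the sign of $W^1_{t_n}-W^1_{s_n}$, and set
\[
\alpha_n=\sum_{m\ge n}\varepsilon'_ma_m,\qquad\bar Y_{t_n}=P(2\pi J_n/5,\alpha_n,\ell_n).
\]
On $[t_{n+1},s_n]$, let $\bar Y$ follow the first geodesic, driven by $\E_t[\varepsilon_n]$ as in Remark \ref{re:geo}. On $[s_n,t_n]$, let it follow the second one, driven by $\E_t[\varepsilon_n']$. This is a solution on $(0,T]$ with $f=0$, and it has no limit at $0$.

Set $\xi=\bar Y_T$. Apply Proposition \ref{pr:uniq} successively on the intervals $[t_{n+1},t_n]$, with $h=h_{\alpha_{n+1}}$. It shows that any weak solution coincides with $\bar Y$ on $(0,T]$, which is impossible.

3.a We prove ii). Let $e$ be the last basis vector of $\R^8$, and take $h(y)=y\cdot e$, $\cC=\{-se:s\ge0\}$ and $c_*=5e$. Then \eqref{eq:height} holds. The upper unit hemisphere is part of $\partial\cD$, and $\nn(y)=-y$ there.

We use the rotationally symmetric harmonic map of J\"ager and Kaul \cite{JK}. There is a function $\theta$, increasing from $0$ to $\pi/2$ on $[0,\infty)$, such that
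\[
U(x)=\Big(\frac x{|x|}\sin\theta(|x|),\ \cos\theta(|x|)\Big)
\]
is smooth on $\R^7$ and satisfies $\Delta U+|\nabla U|^2U=0$. The function $q(s)=\theta(e^s)$ solves $q''+5q'=3\sin2q$. The linearisation at $\pi/2$ has eigenvalues $-2$ and $-3$, so $q'$ and $q''$ are $O(e^{-s})$ as $s\to\infty$.

Let $\chi$ be smooth and non-increasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $t>0$, define $u(t,x)$ by the same formula as $U(x)$, with the angle $\chi(|x|)\theta(|x|/t^4)$ in place of $\theta(|x|)$. Set
\[
g=u(T,\cdot),\qquad b=\frac4t\,\chi\Big(\frac{|x|}{t^2}\Big)\,x,\qquad c=-\Big(\partial_tu+\nabla u\,b+\tfrac12\Delta u+\tfrac12|\nabla u|^2u\Big).
\]
Then $|b|\le8t$. For $|x|\le1$ we have $u=U(x/t^4)$, so
\[
|c|=\Big(1-\chi\Big(\frac{|x|}{t^2}\Big)\Big)\,\frac4t\,q'\Big(\log\frac{|x|}{t^4}\Big)\le Ct .
\]
For $|x|\ge1/2$, the functions $u,\partial_tu,\nabla u,\Delta u$ extend continuously to $t=0$. For $|x|\ge2$, we have $u=e$. Hence $b$ and $c$ extend to bounded continuous functions on $[0,T]\times\R^7$.

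3.b By It\^o's formula, $\bar Y_t=u(t,W_t)$ is a solution on $(0,T]$, with $\bar Z_t=\nabla u(t,W_t)$ and $\ud\bar K=\frac12|\bar Z|^2\ud t$. On $[a,T]$ we have $0<\cos\theta(2/a^4)\le h(\bar Y)\le1$.

Girsanov's theorem removes the term $z\,b$ from the driver. Proposition \ref{pr:uniq} then shows that any weak solution equals $\bar Y$ on $(0,T]$. So $\bar Y_t$ would converge a.s.\ as $t\downarrow0$, and the limit would be deterministic by Blumenthal's law. But $W_t\to0$ and $|W_t|/t^4\to\infty$ in probability. Hence the law of $\bar Y_t$ converges to the uniform law on the equator, a contradiction.
\end{proof}

\begin{Remark}
We do not know whether existence can fail with $f=0$ in a $C^\infty$ domain, nor whether the dimensions in Theorem \ref{th:non2} can be lowered.
\end{Remark}

\section{A counter-example to uniqueness in every non-convex domain}\label{se:nonuniq}

We end by showing that Theorem \ref{th:exist} has no uniqueness counterpart, even in simply connected planar domains. The construction uses a cycle of geodesics, as does Kendall's propeller \cite{Ken92}. The additional point is that an oblique direction allows us to prescribe the parametrisation of a geodesic along the boundary.

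\begin{Theorem}\label{th:nonuniq}
Let $\cD\subset\R^d$ be a bounded $C^\infty$ domain that is not convex. There are a smooth field $\nu=\nu(y)$ with $\nu\cdot\nn>0$, and a terminal condition with finitely many values, such that \eqref{eq:main} with $f=0$ has two solutions with different initial values. Both satisfy \eqref{eq:bmo} for some constant $c$.
\end{Theorem}

\begin{proof}
1. Since $\cD$ is connected and not convex, some boundary point has a negative principal curvature. The corresponding normal section gives a planar unit speed arc $\omega:[0,s_0]\to\partial\cD$ with $\omega''\cdot\nn>0$. Let $P(s,r)=\omega(s)+r\omega'(s)$. For $s_0$ and $r_0$ small, $P(s,r)\in\cD$ whenever $0<|r|\le r_0$.

Set $(s_1,r_1)=(s_0/2,r_0/2)$. By connectedness, there are points $z_0=P(s_1,r_1),z_1,\dots,z_N=P(0,-r_0/3)$ such that, with $a_i=2z_i-z_{i+1}$, the segments $[a_i,z_{i+1}]$ lie in $\cD$ for $i<N$. For small $\epsilon>0$, let
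\[
\tilde z_i=z_i+2^{i-N}\epsilon\,\omega'(0).
\]
Then $\tilde z_i$ is the midpoint of $[a_i,\tilde z_{i+1}]$, and this segment lies in $\cD$. Near $(s_1,r_1)$, the map $P$ is a local diffeomorphism into the plane of $\omega$. So $\tilde z_0=P(s_2,r_2)$ with $(s_2,r_2)$ close to $(s_1,r_1)$. Moreover $s_2\ne s_1$, because $\omega'(0)$ is not parallel to $\omega'(s_1)$.

2. There is a smooth function $\rho>0$ on $[0,s_0]$ with $\rho(0)=1$ and
\begin{equation}\label{eq:two}
\int_0^{s_1}\rho+r_1\rho(s_1)=\frac{r_0}3,\qquad\int_0^{s_2}\rho+r_2\rho(s_2)=\frac{r_0}3+2\epsilon .
\end{equation}
Indeed, the attainable pairs of left-hand sides form a convex set. Taking $\rho$ small except for narrow bumps at $0$, $s_1$ and $s_2$ shows that this set is dense in the positive quadrant. It therefore contains the open quadrant.

Set $\nu=\omega''-(\rho'/\rho)\,\omega'$ along $\omega$, and extend $\nu$ smoothly to $\partial\cD$ with $\nu\cdot\nn>0$.

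Let $a_N=P(0,-r_0)$. For $l=1,2$, consider the $C^1$ curve that goes straight from $a_N$ to $\omega(0)$, follows $\omega$ up to $\omega(s_l)$, and then goes straight to $P(s_l,r_l)$. Give it a parameter $u$ whose derivative with respect to arc length is $1$, $\rho$ and $\rho(s_l)$ on these three pieces. Its second derivative in $u$ is $\rho^{-2}\nu$ on the middle piece and zero elsewhere. After an affine change of parameter, it is thus a $\nu$-geodesic. By \eqref{eq:two}, its midpoint for this parameter is $z_N$ if $l=1$, and $\tilde z_N$ if $l=2$.

3. Read the indices modulo $N+1$. We have found $\nu$-geodesics $\gamma_i$ and $\tilde\gamma_i$ whose values at $(-1,0,1)$ are $(a_i,z_i,z_{i+1})$ and $(a_i,\tilde z_i,\tilde z_{i+1})$ respectively.

For $m\ge0$, let $\varepsilon_m$ be the sign of the increment of $W^1$ over $I_m=[T-2^{-m}T,\,T-2^{-m-1}T]$. Let $\tau=\min\{m:\varepsilon_m=-1\}$, which is a.s.\ finite. Set $Y_t=\gamma_m(\E_t[\varepsilon_m])$ for $t\in I_m$ and $m\le\tau$, and $Y_t=a_\tau$ afterwards. Define $\tilde Y$ in the same way from the $\tilde\gamma_m$.

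By Remark \ref{re:geo}, both processes solve \eqref{eq:main} with $f=0$ and $\xi=a_\tau$, while $Y_0=z_0\ne\tilde z_0=\tilde Y_0$. Each step contributes a bounded amount to the left-hand side of \eqref{eq:bmo}, and the number of remaining steps is dominated by a geometric variable. This gives the bound.
\end{proof}

\end{document}
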